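# Fundamental Limits of Device-to-Device Coded Caching Beyond One-Shot Delivery

Claude

*Autonomous unpublished manuscript*

**Abstract.** In device-to-device (D2D) coded caching, $K$ users cache parts of a library of $N$ files and serve one another's demands without a server. Under uncoded placement, the optimal load is known for $N\ge K$. For $N<K$ some demands coincide, and the optimal load is known only under the further constraint of *one-shot delivery*, where each bit is decoded from the transmission of a single user. Whether this constraint costs anything has been open. The cost was only known to be at most a factor of $2$.

This paper shows that one-shot delivery is strictly suboptimal whenever $2\le N\le K-2$, and that its largest cost over all system parameters is exactly a factor of $12/11$. For two files and any number of users, we characterize the exact memory-load tradeoff under uncoded placement. When $N$ divides $K$, the cost is at most a factor of $1+2/K$. The proofs extend the induction converse and the distributed interference alignment that Wan *et al.* developed for decentralized data shuffling.

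## I. Introduction

Caches at the user devices can reduce the traffic of content delivery networks. With coding, one transmission can serve several users with different demands. If the devices jointly store the whole library, they can also generate these transmissions themselves. This paper studies how much they must transmit when several users may request the same file.

### A. Shared-Link Coded Caching

Maddah-Ali and Niesen [1] introduced coded caching for a server connected to $K$ users by a broadcast link. The placement is called *uncoded* if each user simply stores bits of the files. Under this constraint the scheme of [1] is optimal for $N\ge K$ [2]. Yu, Maddah-Ali and Avestimehr [3] solved the problem for all $N$. They select one *leader* for each requested file and omit the packets that serve no leader.

### B. D2D Coded Caching

Ji, Caire and Molisch [4] removed the server from the delivery phase. Their scheme is optimal under uncoded placement for $N\ge K$ (see [7], [8]). Yapar, Wan, Schaefer and Caire [5] improved it for repeated demands by letting every user act as the server of [3]. They showed that the resulting load is optimal under uncoded placement and one-shot delivery. For general delivery, they obtained optimality within a factor of $2$ under uncoded placement.

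Other work treats unequal caches [8], three users with two requesters [9], and subpacketization [10]. To our knowledge, it has remained unknown whether the worst-case load of [5] can be improved under uncoded placement.

### C. Relation to Decentralized Data Shuffling and Distributed Computing

Our starting point is the work of Wan, Tuninetti, Ji, Caire and Piantanida on decentralized data shuffling [6]. Building on Li *et al.* [7], they remove one node at a time, reveal what it stores and wants, and keep the entropy of its own transmission in the bound. An induction then shows that a requested bit stored at $t$ nodes costs $1/t$.

In data shuffling, no two nodes want the same data. In caching, once a file is revealed, the other users who requested it have nothing left to decode but can still transmit. The main difficulty in our converse is to account for these users.

### D. Relation to Index Coding and Cooperative Data Exchange

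With uncoded placement, D2D delivery is an embedded index coding problem [11]. Suppose that $a\oplus b$ would be useful but no user stores both $a$ and $b$. Two users may then send $a\oplus c$ and $b\oplus c$, where $c$ is a third requested message. This construction is due to Thapa *et al.* [12] and underlies Scheme C of [6]. We generalize it by means of cooperative data exchange [13], [14], [15].

### E. Contributions

1. *Converse bounds for repeated demands.* We extend the induction of [6], [7] to arbitrary demands, and give a second bound for files requested by similar numbers of users.
2. *Scheme A and exact optimality for two files.* We give a scheme for demands with two distinct files, together with a matching converse.
3. *Scheme B and suboptimality of one-shot delivery.* We improve on the worst-case load of [5] for every $2\le N\le K-2$.
4. *The exact cost of one-shot delivery.* We reduce the factor $2$ to $12/11$ and show that this constant is attained.

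### F. Paper Organization

Section II gives the model, and Section III reviews one-shot delivery. Section IV states the results. Section V proves the converse bounds. Section VI presents the schemes and the optimality results, and Section VII concludes. The Appendix contains the evaluation that yields $12/11$.

### G. Notation Convention

Sets are calligraphic and vectors are bold. We write $[n]=\{1,\dots,n\}$ and $[z]^+=\max\{z,0\}$. We set $\binom ab=0$ unless $0\le b\le a$.

## II. System Model

There are $K\ge2$ users and $N$ independent files $W_1,\dots,W_N$, each of $F$ uniform bits. Each user can cache $MF$ bits, where $N/K\le M\le N$.

*Placement phase.* User $k$ stores a subset $Z_k$ of the bits, and every bit is stored by some user. The *subfile* $W_{n,\mathcal T}$ consists of the bits of $W_n$ stored exactly by the users in $\mathcal T$. Its normalized size is $w(n,\mathcal T)=|W_{n,\mathcal T}|/F$.

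*Delivery phase.* The demand $\mathbf d\in[N]^K$ is revealed to everyone. User $k$ broadcasts $X_k$, a function of $Z_k$ of length $R_kF$ bits. It must recover $W_{d_k}$ from $Z_k$ and $X=(X_1,\dots,X_K)$. The load is $R=\sum_kR_k$. The *group* of file $n$ is $\mathcal G_n=\{k:d_k=n\}$, and $K_n=|\mathcal G_n|$.

*Objective.* We seek $R^\star_{\rm u}(M)$, the infimum of the worst-case load over all file sizes, uncoded placements and delivery functions. The delivery may be nonlinear. In the schemes we ignore rounding of lengths, which costs $o(F)$ bits.

**Remark 1 (Symmetric placements).** Time-sharing a scheme over all permutations of the users and files increases neither its worst-case load nor its average load under uniform demands. We may therefore assume that $w(n,\mathcal T)=x_t/\binom Kt$ whenever $|\mathcal T|=t$, where $\mathbf x$ belongs to

$$\mathcal X(M)=\Big\{\mathbf x\ge0:\ \sum_{t=1}^Kx_t=1,\ \sum_{t=1}^Ktx_t\le \frac{KM}{N}\Big\}.$$

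For such a placement, the fraction of a file stored by none of $j$ given users is

$$g_j=\sum_tx_t\binom{K-j}{t}\Big/\binom Kt .$$

## III. Relevant Results for One-Shot Delivery

Fix $t\in[K]$ and let $x_t=1$. The scheme of [5] splits each subfile into $t$ equal pieces $W_{n,\mathcal T}(i)$, $i\in\mathcal T$. Let $L_i$ be the number of distinct files requested by the users other than $i$. User $i$ selects among these users one leader for each such file. It sends

$$\bigoplus_{k\in\mathcal S\setminus\{i\}}W_{d_k,\mathcal S\setminus\{k\}}(i)$$

for every $(t+1)$-set $\mathcal S\ni i$ that contains one of its leaders. All users can decode [5], and the load is

$$r_{\mathbf d}(t)=\frac1{t\binom Kt}\sum_{i\in[K]}\left[\binom{K-1}t-\binom{K-1-L_i}t\right].\tag{1}$$

The maximum $r(t)$ of (1) is attained by a *balanced* demand, which has $\min\{N,K\}$ nonempty groups whose sizes differ by at most one. The one-shot load $R_{\rm os}(M)$ of [5] is the lower convex envelope of the points $(tN/K,r(t))$.

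We need three facts. First, $R_{\rm os}$ is convex and nonincreasing, so

$$R_{\rm os}(M)\le\sum_tx_tr(t)\qquad\text{for all }\mathbf x\in\mathcal X(M).\tag{2}$$

Second, for $N<K$ the bound $L_i\le N$ gives

$$r(t)\le\bar r(t):=\sum_{j=1}^N\frac{\binom{K-1-j}{t-1}}{\binom{K-1}{t-1}}=\sum_{j=1}^N\frac K{K-j}\,\frac{\binom{K-j}t}{\binom Kt}.\tag{3}$$

Third, the scheme splits into independent parts. Assign $W_{n,\mathcal T}$ to the *component* $\{n\}\cup\{d_k:k\in\mathcal T\}$. A packet indexed by $\mathcal S$ involves only subfiles of the component $\{d_k:k\in\mathcal S\}$. Each component is therefore decodable from its own packets.

## IV. Main Results

**1) Converse.** A *leader sequence* is an ordered list containing exactly one user from each nonempty group. Fix any probability distribution on leader sequences. For a subfile $W_{n,\mathcal T}$ of a requested file, let $U$ be the first leader that lies in $\mathcal T\cup\mathcal G_n$, and define

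$$c(n,\mathcal T)=\Pr(U\notin\mathcal T),\qquad p(n,\mathcal T)=\min_{u\in\mathcal T}\Pr(U=u).$$

**Theorem 1 (Converse for any demand).** *For every uncoded placement, demand, and distribution on leader sequences,*

$$R\ge\sum_{(n,\mathcal T):\,c(n,\mathcal T)>0}\frac{c(n,\mathcal T)}{1-p(n,\mathcal T)}\,w(n,\mathcal T).\tag{4}$$

For distinct demands and a uniform order, a requested subfile stored by $t$ other users has $c=p=1/(t+1)$. Its coefficient in (4) is then $1/t$, as in [6], [7].

**Theorem 2 (Converse for groups of bounded size).** *Let $Q\ge2$. For a symmetric placement and a demand with $L$ nonempty groups, each of size at most $Q$,*

$$R\ge\sum_{j=1}^L\frac{QL}{QL-j+1}\,g_j.\tag{5}$$

**2) Achievability.** Consider a symmetric placement and a demand in which exactly the files $1$ and $2$ are requested. For $n\in\{1,2\}$ put $\bar n=3-n$ and

$$s_n(a,b)=\binom{K_n-1}a\binom{K_{\bar n}}b\frac{x_{a+b}}{\binom K{a+b}}.$$

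This is the amount of $W_n$ that a given user in $\mathcal G_n$ lacks, among the bits stored by $a$ users of $\mathcal G_n$ and $b$ users of $\mathcal G_{\bar n}$. Define

$$o_n=\sum_{a\ge1}s_n(a,0),\qquad\Omega_n=\frac{K_no_n}{K_n-1},$$

$$y_n(b)=\sum_{b'\ge1}s_n(0,b')+\sum_{b'=1}^b\sum_{a\ge1}s_n(a,b').$$

Let $\Phi(\mathbf x;K_1,K_2)$ be the minimum of $\Omega_1+\Omega_2+\rho_1+\rho_2$ over all $(\rho_1,\rho_2)$ such that, for $n=1,2$,

$$\rho_{\bar n}\ge y_n(0),\tag{6}$$

$$\rho_n+\Big(1-\frac1{K_{\bar n}}\Big)\rho_{\bar n}\ge g_1+g_2-o_1-o_2+\sum_{b=1}^{K_{\bar n}-1}\frac{[y_n(b)-\rho_{\bar n}]^+}{K_{\bar n}(K_n-1)}.\tag{7}$$

If $K_n=1$, the fractions with denominator $K_n-1$ have zero numerator and are read as zero. For a single requested file, put $\Phi(\mathbf x;K,0)=\Phi(\mathbf x;0,K)=Kg_1/(K-1)$.

**Theorem 3 (Scheme A).** *For a symmetric placement and a demand with at most two distinct files, the load $\Phi(\mathbf x;K_1,K_2)$ is achievable.*

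**Theorem 4 (Scheme B).** *Let $2\le N\le K-2$ and $M=2N/K$. Then $R^\star_{\rm u}(M)<R_{\rm os}(M)$. If moreover $K\ge2N$, then*

$$R^\star_{\rm u}(M)\le R_{\rm os}(M)-\frac{N(N-1)}{2K(K-1)}.\tag{8}$$

**3) Optimality.** Scheme A cannot be improved.

**Theorem 5 (Exact optimality for two files).** *In the setting of Theorem 3, every delivery has load at least $\Phi(\mathbf x;K_1,K_2)$. Hence, for $N=2$ and all $K$ and $M$,*

$$R^\star_{\rm u}(M)=\min_{\mathbf x\in\mathcal X(M)}\ \max_{0\le k\le K}\Phi(\mathbf x;k,K-k).$$

*The optimal average load under uniform demands and uncoded placement is*

$$\min_{\mathbf x\in\mathcal X(M)}2^{-K}\sum_{k=0}^K\binom Kk\Phi(\mathbf x;k,K-k).$$

Both expressions are linear programs with $O(K^2)$ variables and constraints.

**Corollary 1.** *For $(N,K)=(2,4)$, the curve $R^\star_{\rm u}(M)$ is piecewise linear with corner points $(\frac12,2)$, $(1,\frac{11}{12})$, $(\frac32,\frac13)$ and $(2,0)$.*

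The one-shot curve has the same corner points, except that $R_{\rm os}(1)=1$. No other system has a larger relative gap.

**Theorem 6 (Exact cost of one-shot delivery).** *For all $N$, $K$ and $M$,*

$$R^\star_{\rm u}(M)\le R_{\rm os}(M)\le\frac{12}{11}R^\star_{\rm u}(M).$$

*The second inequality is an equality at $(N,K,M)=(2,4,1)$.*

**Theorem 7 (Asymptotic optimality).** *Let $N<K$ and $s=N\lceil K/N\rceil-K$. For all $M$,*

$$R_{\rm os}(M)\le\Big(1+\frac{K+Ns}{(K+s)(K-N)}\Big)R^\star_{\rm u}(M).$$

If $N$ divides $K$, this factor is $1+1/(K-N)\le1+2/K$. For a fixed integer $K/N\ge2$, the order $1/K$ is best possible, by (8) and $R_{\rm os}\le N$.

## V. Converse Bounds under the Constraint of Uncoded Placement

### A. Removing One User

Fix a demand and a delivery. For a set $\mathcal C$ of subfiles, let $W_{\bar{\mathcal C}}$ denote all the subfiles outside $\mathcal C$, and define

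$$h(\mathcal C)=H(X\mid W_{\bar{\mathcal C}})/F,\qquad h_k(\mathcal C)=H(X_k\mid W_{\bar{\mathcal C}})/F .$$

These functions are nondecreasing, vanish on the empty set, and satisfy

$$h(\mathcal C)\le\sum_kh_k(\mathcal C),\qquad h_k(\mathcal C)\le R_k.\tag{9}$$

Since the subfiles are independent, $h_k(\mathcal C)$ depends only on the members of $\mathcal C$ that user $k$ stores. Also, $h_k$ is submodular, because $H(X_k,W_{\bar{\mathcal C}})$ is submodular in $\mathcal C$ and $H(W_{\bar{\mathcal C}})$ is modular.

Let $\mathcal C\ominus u$ be obtained from $\mathcal C$ by deleting the subfiles stored by $u$ and all subfiles of $W_{d_u}$. We call this *removing user $u$*. Its *gain* $\gamma_u(\mathcal C)$ is the total size of the subfiles of $W_{d_u}$ in $\mathcal C$ that $u$ does not store. The following lemma is the basic step of [6], [7].

**Lemma 1.** $h(\mathcal C)\ge h_u(\mathcal C)+\gamma_u(\mathcal C)+h(\mathcal C\ominus u)$.

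*Proof.* Put $P=W_{\bar{\mathcal C}}$. The message $X_u$ is a function of $Z_u$, and $W_{d_u}$ is a function of $(X,Z_u)$. Hence

$$\begin{aligned}H(X|P)&\ge H(X_u|P)+H(X|Z_u,P)\\&=H(X_u|P)+H(W_{d_u}|Z_u,P)+H(X|W_{d_u},Z_u,P).\qquad\blacksquare\end{aligned}$$

To bound the terms $h_u$ we use a standard property of submodular functions [16].

**Lemma 2.** *Let $f$ be nondecreasing and submodular on $\{e_1,\dots,e_m\}$, with $f(\emptyset)=0$. Let $p_1\ge\dots\ge p_m\ge p_{m+1}=0$. If a random set $\mathcal A$ satisfies $\Pr(e_i\in\mathcal A)\ge p_i$ for all $i$, then*

$$\mathbb Ef(\mathcal A)\ge\sum_{i=1}^m(p_i-p_{i+1})f(\{e_1,\dots,e_i\}).$$

*Proof.* Let $\delta_i=f(\{e_1,\dots,e_i\})-f(\{e_1,\dots,e_{i-1}\})\ge0$. Submodularity gives $f(\mathcal A)\ge\sum_{e_i\in\mathcal A}\delta_i$. Take expectations and sum by parts. ∎

### B. Proof of Theorem 1

List the subfiles with $c>0$ as $e_1,\dots,e_m$, in nonincreasing order of $p$. Write $c_i,p_i,w_i$ for their parameters. Since $c_i+p_i\le1$, we have $p_i<1$. Put $\mathcal C_j=\{e_1,\dots,e_j\}$ and $H_j=h(\mathcal C_j)$.

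Starting from $\mathcal C_j$, remove the random leaders in order. If $u$ is a leader, let $\mathcal A_u$ be the set remaining just before $u$ is removed. Otherwise let $\mathcal A_u=\emptyset$.

A subfile $W_{n,\mathcal T}$ is deleted by the first leader $U$ in $\mathcal T\cup\mathcal G_n$. It contributes to a gain exactly when $U\notin\mathcal T$. Lemma 1 therefore gives

$$H_j\ge\sum_{i\le j}c_iw_i+\sum_{u\in[K]}\mathbb E\,h_u(\mathcal A_u).$$

If user $u$ stores $e_i$, then $e_i\in\mathcal A_u$ exactly when $U=u$, which has probability at least $p_i$. The other members of $\mathcal C_j$ can be added to $\mathcal A_u$ without changing $h_u$. Applying Lemma 2 to each $h_u$ on $\mathcal C_j$, and then using (9), we get

$$H_j\ge\sum_{i\le j}c_iw_i+\sum_{i<j}(p_i-p_{i+1})H_i+p_jH_j.\tag{10}$$

Summation by parts shows that the numbers $V_j=\sum_{i\le j}c_iw_i/(1-p_i)$ satisfy (10) with equality. Thus

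$$(1-p_j)(H_j-V_j)\ge\sum_{i<j}(p_i-p_{i+1})(H_i-V_i).$$

By induction, $H_j\ge V_j$ for all $j$. Finally, $R\ge H_m\ge V_m$ by (9). ∎

### C. Proof of Theorem 2

Pad each group to size $Q$ with dummy users, and put $K'=QL$. For a dummy $v$, set $h_v=\gamma_v=0$ and $\mathcal C\ominus v=\mathcal C$.

Order the groups uniformly at random and choose a uniform member of each. Call the result $v_1,\dots,v_L$. Starting from the set of all subfiles, let $\mathcal C_\ell$ be what remains after removing $v_1,\dots,v_\ell$. Define

$$H_\ell=\mathbb Eh(\mathcal C_\ell),\qquad a_\ell=\mathbb Eh_{v_\ell}(\mathcal C_{\ell-1}),\qquad\Gamma_\ell=\mathbb E\gamma_{v_\ell}(\mathcal C_{\ell-1}).$$

Lemma 1 gives $H_{\ell-1}\ge a_\ell+\Gamma_\ell+H_\ell$. We claim that

$$H_\ell\le(K'-\ell)a_\ell.\tag{11}$$

To prove this, apply (9) to $\mathcal C_\ell$. The users $v_1,\dots,v_\ell$ contribute zero. The other $K'-\ell$ users are of two kinds.

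- Let $v$ be uniform over the groups not yet visited. Then $h_v(\mathcal C_\ell)\le h_v(\mathcal C_{\ell-1})$, and $(v_1,\dots,v_{\ell-1},v)$ has the law of $(v_1,\dots,v_\ell)$. Hence $\mathbb Eh_v(\mathcal C_\ell)\le a_\ell$.
- Fix $i\le\ell$, and let $v$ be uniform over the other members of the group of $v_i$. Omitting the removal of $v_i$ can only increase $h_v$. The sequence $((v_j)_{j\le\ell,\,j\ne i},v)$ has the law of $(v_1,\dots,v_\ell)$. Again $\mathbb Eh_v(\mathcal C_\ell)\le a_\ell$.

This proves (11), and it follows that

$$\frac{H_{\ell-1}}{K'-\ell+1}\ge\frac{\Gamma_\ell}{K'-\ell+1}+\frac{H_\ell}{K'-\ell}.$$

Summing over $\ell$ gives

$$R\ge H_0\ge\sum_{\ell=1}^L\frac{K'\,\Gamma_\ell}{K'-\ell+1}+\frac{K'H_L}{K'-L}.$$

To bound $H_L$, apply Lemma 1 to one real user from each group in which a dummy was chosen. In every outcome, $L$ real users are removed in total, and the $j$-th has gain $g_j$. This user is removed at step $j$ or later, so its gain has coefficient at least $K'/(K'-j+1)$. ∎

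### D. Proof of Theorem 5

The following example shows the two inequalities that we combine.

**Example 1.** Let $K=4$, $x_2=1$ and $\mathbf d=(1,1,2,2)$. Measure loads in subfiles, and assume for this example that the delivery respects the symmetries of $\mathbf d$. Let $\eta$ be the value of $h_2$ on the set of all subfiles of $W_1$.

Remove user 3 or 4 at random, and then user 2. The gains are $3$ and $1$, and user 2 contributes at least $\eta/2$ by Lemma 2. Hence $3R/4\ge4+\eta/2$. On the other hand, user 1 must obtain three subfiles of $W_1$ from users 2, 3 and 4, so $\eta+R/2\ge3$. Eliminating $\eta$ gives $R\ge11/2$ subfiles, or $11/12$ of a file. □

For the general case we define three kinds of sets:

- $\mathcal O_n$ contains the subfiles of $W_n$ stored only inside $\mathcal G_n$;
- $\mathcal E$ contains the subfiles of $W_1$ stored only inside $\mathcal G_2$;
- $\mathcal D_b$ contains the subfiles of $W_1$ stored by at most $b$ users of $\mathcal G_2$.

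In particular, $\mathcal D_0=\mathcal O_1$. Put $\rho_n=\sum_{k\in\mathcal G_n}R_k-\Omega_n$. We show that $(\rho_1,\rho_2)$ satisfies (6) and (7) for $n=1$. The case $n=2$ is symmetric.

*Step 1: subfiles stored inside their own group.* For $u\in\mathcal G_n$, Lemma 1 gives $h(\mathcal O_n)\ge h_u(\mathcal O_n)+o_n$. Only users of $\mathcal G_n$ contribute to (9) on $\mathcal O_n$. Summing over $u$, we obtain

$$\sum_{u\in\mathcal G_n}h_u(\mathcal O_n)\ge h(\mathcal O_n)\ge\Omega_n.\tag{12}$$

With $\mathcal G_n=[K]$, this proves the converse for a single requested file.

*Step 2: what $\mathcal G_1$ must receive.* No user of $\mathcal G_1$ stores a subfile in $\mathcal E\cup\mathcal O_2$. Removing any $u\in\mathcal G_1$ and using (9) and (12) gives

$$\rho_2+\Omega_2\ge h(\mathcal E\cup\mathcal O_2)\ge y_1(0)+\Omega_2,$$

which is (6). The same argument on $\mathcal D_b\cup\mathcal E\cup\mathcal O_2$ gives

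$$\sum_{u'\in\mathcal G_1\setminus\{u\}}h_{u'}(\mathcal D_b)+\rho_2\ge o_1+y_1(b).$$

Average this over $u$, and also use (12) with $\mathcal O_1\subseteq\mathcal D_b$. For $K_1\ge2$ we get

$$\frac1{K_1}\sum_{u\in\mathcal G_1}h_u(\mathcal D_b)\ge\frac{o_1+[y_1(b)-\rho_2]^+}{K_1-1}.\tag{13}$$

For $K_1=1$, (13) holds by our convention.

*Step 3: removing two users.* Start from all subfiles of $W_1$ and $W_2$. Remove $v\in\mathcal G_2$ and then $u\in\mathcal G_1$. Let $\mathcal C^v$ be the set of subfiles of $W_1$ not stored by $v$. Lemma 1 and (9) give

$$R-R_v\ge g_1+g_2+h_u(\mathcal C^v).$$

For uniform $v$, a subfile stored by $b$ users of $\mathcal G_2$ lies in $\mathcal C^v$ with probability $1-b/K_2$. By Lemma 2,

$$\mathbb E_v\,h_u(\mathcal C^v)\ge\frac1{K_2}\sum_{b=0}^{K_2-1}h_u(\mathcal D_b).$$

Averaging over $u$ and $v$, and using (13) and (6), we obtain

$$\Omega_1+\rho_1+o_2+\Big(1-\frac1{K_2}\Big)\rho_2\ge g_1+g_2+\frac{o_1}{K_1-1}+\sum_{b=1}^{K_2-1}\frac{[y_1(b)-\rho_2]^+}{K_2(K_1-1)}.$$

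Since $\Omega_1-o_1/(K_1-1)=o_1$, this is (7). Thus $R\ge\Phi(\mathbf x;K_1,K_2)$. The formulas for $N=2$ follow from Remark 1 and Theorem 3. ∎

### E. Discussion

Dropping $h_u$ from Lemma 1 gives the shared-link converse of [2], [3]. The three proofs above recover this term in different ways. Theorem 1 uses the probability that the sender's subfiles are still unrevealed at its turn. Theorem 2 compares a user whose file has been revealed with the leader it could have replaced. Theorem 5 shows that, if one group sends little, the other group must transmit information about the very file it requests.

## VI. Achievable Schemes for D2D Coded Caching

### A. Scheme A in Theorem 3

**Example 2.** Let $(N,K,M)=(2,4,1)$ and $x_2=1$. Users 1 and 2 request file $A$, and users 3 and 4 request file $B$. Split each subfile into two halves, marked by superscripts. The users send the following packets.

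| User | One-shot packets | Aligned packets |
|---|---|---|
| 1 | $B^1_{13}\oplus B^1_{14}$, $\ B^2_{13}\oplus B^2_{14}$ | $B^1_{12}\oplus A^1_{13}$ |
| 2 | $B^1_{23}\oplus B^1_{24}$, $\ B^2_{23}\oplus B^2_{24}$ | $B^2_{12}\oplus A^1_{23}$ |
| 3 | $A^2_{13}\oplus A^2_{23}$ | $A^1_{34}\oplus A^1_{13}$, $\ A^2_{34}\oplus A^1_{23}$ |
| 4 | $A^1_{14}\oplus A^1_{24}$, $\ A^2_{14}\oplus A^2_{24}$ | none |

No user can form $A_{34}\oplus B_{12}$. The aligned packets replace this sum by the construction $a\oplus c$, $b\oplus c$ of [12], [6].

Users 1 and 2 know $B_{12}$, so they recover $A^1_{13}$ and $A^1_{23}$, and then $A_{34}$. Users 3 and 4 know $A_{34}$, so they recover the same two halves, and then $B_{12}$. The one-shot packets supply everything else. There are $11$ packets of $F/12$ bits, which matches Example 1. □

In Example 2, all four users learn every piece that appears in an aligned packet. The general scheme is built on this property, through the following known result [13], [14], [15]. We regard the files as vectors over a large field of characteristic two.

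**Proposition 1 (Cooperative data exchange).** *Consider symbols over a sufficiently large finite field, each with a nonempty set of holders in $[K]$. Let $\ell_1,\dots,\ell_K$ be nonnegative integers. Suppose that, for every proper subset $\mathcal U\subset[K]$, at most $\sum_{k\in\mathcal U}\ell_k$ symbols have all their holders in $\mathcal U$. Then each user $k$ can send $\ell_k$ linear combinations of the symbols it holds so that all users recover all symbols.*

*Proof.* Fix a receiver. By Hall's theorem, the symbols it lacks can be matched to distinct transmissions of their holders. Its decoding matrix therefore has a full-size minor that is a nonzero polynomial in the coding coefficients. Over a large field, these $K$ polynomials can be made nonzero simultaneously. ∎

Fix $(\rho_1,\rho_2)$ satisfying (6) and (7).

*Two ways to form messages.* For a file $n$, an integer $0\le a<K_n$, and a set $\mathcal B\subseteq\mathcal G_{\bar n}$, consider the family

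$$\{W_{n,\mathcal A\cup\mathcal B}:\ \mathcal A\subseteq\mathcal G_n,\ |\mathcal A|=a\}.$$

- *Plain messages*, for $\mathcal B\ne\emptyset$. Each user of $\mathcal G_n$ lacks $\binom{K_n-1}a$ members of the family. Form that many parities with a systematic maximum distance separable (MDS) code. Their holder set is $\mathcal B$.
- *Anchored messages*, for $a\ge1$. Split each member into $a$ equal pieces and assign one to each $u\in\mathcal A$. Any other user of $\mathcal G_n$ lacks $\binom{K_n-2}{a-1}$ of the pieces assigned to $u$. Form that many MDS parities of these pieces. Their holder set is $\{u\}\cup\mathcal B$.

Either kind lets every user of $\mathcal G_n$ recover the family. Anchoring adds one holder and multiplies the total size by $K_n/(K_n-1)$, because

$$\frac{K_n}a\binom{K_n-2}{a-1}=\frac{K_n}{K_n-1}\binom{K_n-1}a .$$

*Step 1.* For the families with $\mathcal B=\emptyset$, the holders broadcast the anchored messages. The load is $\Omega_1+\Omega_2$. If only one file is requested, this completes the delivery.

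*Step 2.* For $b\in[K_{\bar n}]$ put

$$\delta_n(b)=[y_n(b)-\rho_{\bar n}]^+-[y_n(b-1)-\rho_{\bar n}]^+ .$$

Then $\delta_n(b)=\theta_n(b)\sum_{a\ge1}s_n(a,b)$ for some $\theta_n(b)\in[0,1]$. In each family with $a\ge1$ and $|\mathcal B|=b$, turn a fraction $\theta_n(b)$ of every subfile into anchored messages. Turn the rest, and all families with $a=0$, into plain messages.

*Step 3.* Use Proposition 1 to deliver all messages of Step 2 to all users, giving each user of $\mathcal G_n$ the load $\rho_n/K_n$.

*Performance analysis.* The total load is $\Omega_1+\Omega_2+\rho_1+\rho_2$. It remains to verify the hypothesis of Proposition 1.

Suppose that $\mathcal U$ contains $i$ users of $\mathcal G_1$ and $j$ users of $\mathcal G_2$. The size of the messages held only inside $\mathcal U$ is a nonnegative combination of products $\binom i{a'}\binom j{b'}$. It is therefore convex in $i$ and in $j$ separately, whereas the load of $\mathcal U$ is linear. Apply convexity first in $i$ and then in $j$, treating the row $j=K_2$ separately. Apart from the trivial point $(0,0)$, it then suffices to check

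$$(i,j)\in\{(0,K_2),\ (K_1,K_2-1),\ (K_1,0),\ (K_1-1,K_2)\}.$$

By symmetry we check the first two.

For $\mathcal U=\mathcal G_2$, the relevant messages are the plain messages of $W_1$. By (6), their size is

$$y_1(K_2)-\sum_b\delta_1(b)=\min\{y_1(K_2),\rho_2\}\le\rho_2 .$$

For $\mathcal U=[K]\setminus\{v\}$ with $v\in\mathcal G_2$, the messages of $W_1$ not held by $v$ have size

$$\sum_{b\ge1}\Big(1-\frac b{K_2}\Big)\Big(\sum_{a\ge0}s_1(a,b)+\frac{\delta_1(b)}{K_1-1}\Big)=g_2-o_1+\sum_{b=1}^{K_2-1}\frac{[y_1(b)-\rho_2]^+}{K_2(K_1-1)}.$$

Here we used Vandermonde's identity and summation by parts. User $v$ holds no plain message of $W_2$. It holds a fraction $1/K_2$ of the anchored messages of $W_2$, which cancels their expansion factor. Hence the messages of $W_2$ not held by $v$ have size $g_1-o_2$. The required condition is thus exactly (7). ∎

### B. Scheme B in Theorem 4

Let $x_2=1$, and measure loads in subfiles of size $1/\binom K2$. Scheme B follows [5], except on the components consisting of two files that are each requested at least twice. Such a component, say $\{1,2\}$, is delivered by Steps 2 and 3 of Scheme A among the users $\mathcal G_1\cup\mathcal G_2$. We show that this saves at least half a subfile.

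In this subsystem $y_n(0)=\binom{K_{\bar n}}2$, and for $b\ge1$,

$$y_n(b)=Y_n:=\binom{K_{\bar n}}2+(K_n-1)K_{\bar n}.$$

In the scheme of [5], each user of $\mathcal G_n$ sends $K_n+2K_{\bar n}-3$ packets of size $1/2$ for this component. These add up to $Y_1+Y_2$.

For the subsystem we have

$$g_1+g_2-o_1-o_2=Y_{\bar n}+\binom{K_{\bar n}-1}2+(K_1-1)(K_2-1).$$

Hence, at $(\rho_1,\rho_2)=(Y_2,Y_1)$, constraint (7) has slack $(K_{\bar n}-1)/2$. Now decrease $\rho_1$ by $1/2$. Constraint (6) still holds. For $n=1$, the slack in (7) decreases by $1/2\le(K_2-1)/2$. For $n=2$, it decreases by

$$\frac{(K_1-1)K_2}{2K_1(K_2-1)}\le\frac{K_1-1}2 .$$

So the new point is feasible, which proves the saving.

*Strict improvement.* Let $2\le N\le K-2$. By (1), a demand attaining $r(2)$ requests all $N$ files and has as few groups of size one as possible. It therefore has at least two groups of size at least two, and Scheme B improves on it. Every other demand already has load below $r(2)$.

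*Proof of (8).* Let $K\ge2N$, and suppose that $f$ files are requested fewer than twice. Then at least $f$ users have $L_i\le N-1$. Each of them lowers (1) from its maximum by at least $(K-1-N)/2\ge(N-1)/2$ subfiles. The total saving relative to $r(2)$ is at least

$$\frac{f(N-1)}2+\frac12\binom{N-f}2\ge\frac12\binom N2$$

subfiles, which is (8). ∎

### C. Optimality Results

*Proof of Corollary 1.* Solving (6) and (7) for $K=4$ gives

$$\begin{aligned}\Phi(\mathbf x;2,2)&=2x_1+\max\big\{\tfrac{11}{12}x_2+\tfrac14x_3,\ \tfrac89x_2+\tfrac13x_3\big\},\\ \Phi(\mathbf x;1,3)&=\tfrac74x_1+\tfrac{11}{12}x_2+\tfrac13x_3,\\ \Phi(\mathbf x;0,4)&=x_1+\tfrac23x_2+\tfrac13x_3 .\end{aligned}$$

The sequences $(2,\frac{11}{12},\frac14,0)$ and $(\frac74,\frac{11}{12},\frac13,0)$ are convex and decreasing. The first gives the claimed lower bound for $M\le1$, and the second for $M\ge1$. Placements supported on two consecutive values of $t$ attain these bounds. ∎

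*Proof of Theorem 6.* Take a balanced demand. Order all users uniformly at random, and let the leaders be the first users of their groups, in this order. For a symmetric placement, (4) takes the form $R\ge\sum_tx_t\Lambda(t)$, where $\Lambda(t)$ does not depend on $\mathbf x$. The Appendix proves the following.

**Lemma 3.** *If $(N,K)\ne(2,4)$, then $\Lambda(t)\ge\frac{11}{12}r(t)$ for every $t\in[K]$.*

Together with (2) and Remark 1, this proves the theorem for $(N,K)\neq(2,4)$. Corollary 1 covers the remaining pair and gives the case of equality. ∎

*Proof of Theorem 7.* Apply Theorem 2 to a balanced demand, with $L=N$ and $QL=K+s$. By (2) and (3), $R_{\rm os}(M)\le\sum_{j=1}^N\frac K{K-j}g_j$. The ratio of the $j$-th coefficient here to the one in (5) is

$$1+\frac{K+js}{(K+s)(K-j)},$$

which is largest at $j=N$. ∎

## VII. Conclusions

We showed that decoding jointly from several senders reduces the load of D2D coded caching with uncoded placement, and that the largest possible reduction is a factor of exactly $12/11$. We also characterized the tradeoff for two files and any number of users. For $3\le N<K$, our bounds determine the optimal load within $12/11$, and within $1+2/K$ when $N$ divides $K$. The exact tradeoff in that range remains open, including whether one-shot delivery is optimal for $N=K-1$.

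## Appendix: Proof of Lemma 3

If $N\ge K$, each requested subfile has coefficient $1/t$ in (4), so $\Lambda(t)=r(t)$. If $t=1$, then $c+p=1$. Each subfile that some user needs then has coefficient one, and again $\Lambda(1)=r(1)$. Since $r(K)=0$, we may assume $N<K$ and $2\le t<K$.

Put $Q=\lceil K/N\rceil$. There are $q=K-(Q-1)N\ge1$ groups of size $Q$, and the others have size $Q-1$.

### A. A Sufficient Condition

If $i\in\mathcal T$ is the first user of $\mathcal T\cup\mathcal G_n\cup\mathcal G_{d_i}$, then $U=i$. Hence

$$p(n,\mathcal T)\ge\frac1D,\qquad D=\max_{i\in\mathcal T}|\mathcal T\cup\mathcal G_n\cup\mathcal G_{d_i}|.$$

For a fixed order, the subfiles with $U\notin\mathcal T$ correspond bijectively to the $(t+1)$-sets $\mathcal S=\mathcal T\cup\{U\}$ that contain a leader. Here $U$ is the first leader in $\mathcal S$. Therefore

$$\binom Kt\Lambda(t)\ge\mathbb E\sum_{\mathcal S\text{ containing a leader}}\frac D{D-1},\qquad D=\max_{i\in\mathcal S\setminus\{U\}}|\mathcal S\cup\mathcal G_{d_U}\cup\mathcal G_{d_i}|.\tag{14}$$

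We always have $D\le K$ and $D\le2Q+t-1$. If $q=1$, then $D\le2Q+t-2$.

The sum in (14) has $\sum_{j=1}^N\binom{K-j}t=(1-\omega)\binom Kt\bar r(t)$ terms, where

$$\omega=\frac1K\cdot\frac{\sum_{j=1}^Nj\binom{K-1-j}{t-1}}{\sum_{j=1}^N\binom{K-1-j}{t-1}}.\tag{15}$$

By (3), the lemma holds as soon as some upper bound $\bar D$ on $D$ satisfies

$$12\,\omega\le1+11/\bar D.\tag{16}$$

### B. The Cases $Q\ge4$ or $t\ge4$

Without truncation at $N$, the weights in (15) give the law of the minimum of a random $t$-subset of $[K-1]$, whose mean is $K/(t+1)$. The weights are also nonincreasing in $j$. Hence

$$\omega\le\frac1{t+1},\qquad\omega\le\frac{N+1}{2K}.\tag{17}$$

The first bound gives (16) in the following cases:

- $t\ge11$;
- $7\le t\le10$ and $Q\le8$;
- $t=6$ and $Q\le5$;
- $t=5$ and $Q\le3$;
- $t\ge4$, and either $Q=2$ or $K\le7$.

The second bound gives (16) for $N=1$, and for $N=2$ with $K\ge7$. So assume $N\ge3$. The second bound then gives $\omega\le2/(3Q-2)$, which yields (16) in these cases:

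- $Q\ge9$;
- $6\le Q\le8$ and $t\le6$;
- $Q=5$ and $t\le4$.

For $Q=4$, $t=2$ and $q\ge2$, it gives $\omega\le2/11$, which suffices with $\bar D=9$.

For the remaining cases we use monotonicity. When $K-N>t$, summing the binomial coefficients gives

$$1-\omega=\frac t{t+1}\Big(1+\frac1\Psi\Big),\qquad\Psi=\frac KN\left(\prod_{i=1}^t\Big(1+\frac N{K-N-i}\Big)-1\right).$$

Expanding the product shows that $\Psi$, and hence $\omega$, decreases with $K$ for fixed $N$.

For fixed $Q\ge3$ and $q$, the ratio $K/N$ and the factors with $i\ge q$ are nonincreasing in $N$. If $q=2$ and $t\ge3$, the factors $i=1$ and $i=3$ have product

$$\frac{(Q-1)^2N^2-1}{(Q-2)^2N^2-1},$$

which also decreases with $N$. Thus $\omega$ is nonincreasing in $N$ when $q=1$, and when $q=2$ and $t\ge3$.

In each row of Table I, it therefore suffices to evaluate (15) at the listed pair $(N,K)$.

**Table I.** Verification of (16).

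| $Q$ | $t$ | Range | $(N,K)$ | $\bar D$ | $\omega\le$ | $(1+11/\bar D)/12\ge$ |
|---|---|---|---|---|---|---|
| 5 | 5 | all $q$ | (3,13) | 14 | .1303 | .1488 |
| 4 | 5 | all $q$ | (3,10) | 12 | .1542 | .1597 |
| 4 | 4 | $q=1$ | (3,10) | 10 | .1676 | .1750 |
| 4 | 4 | $q\ge2$ | (3,11) | 11 | .1564 | .1666 |
| 4 | 3 | $q=1$ | (3,10) | 9 | .1797 | .1851 |
| 4 | 3 | $q\ge2$ | (3,11) | 10 | .1658 | .1750 |
| 4 | 2 | $q=1$ | (3,10) | 8 | .1905 | .1979 |
| 3 | 4 | $q=1$, $N\ge4$ | (4,9) | 8 | .1949 | .1979 |
| 3 | 4 | $q\ge2$, $N\ge5$ | (5,12) | 9 | .1842 | .1851 |
| 3 | 4 | $q\ge3$, $N=4$ | (4,11) | 9 | .1777 | .1851 |
| 3 | 4 | $q=2$, $N=3$ | (3,8) | 8 | .1912 | .1979 |
| 3 | 4 | $q=3$, $N=3$ | (3,9) | 9 | .1795 | .1851 |

Only $(N,K,t)=(4,10,4)$ is left, with group sizes $(3,3,2,2)$. The sum in (14) has $246$ terms. We can have $D=9$ only if $\mathcal S$ contains exactly one user from each group of size three, and there are $36$ such sets. So the sum is at least $36\cdot\frac98+210\cdot\frac87=280.5$. This exceeds $11/12$ of $\binom{10}4r(4)=302.5$.

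### C. The Cases $Q\le3$ and $t\le3$

We evaluate (14) by components. The *type* of a component is the list of the sizes of its groups. For a given component, let

- $\alpha$ be the number of its terms in (14);
- $\lambda$ be its contribution to the right side of (14);
- $\beta$ be its load in the scheme of [5], measured in subfiles.

We must show that $\sum\lambda\ge\frac{11}{12}\sum\beta$.

The numbers $\alpha$ and $\beta$ do not depend on the choice of leaders. Choosing the leaders uniformly gives

$$\alpha=\sum_{\mathcal S}\big(1-\pi(\mathcal S)\big),\qquad\beta=\frac1t\sum_{\mathcal S}\sum_{i\in\mathcal S}\big(1-\pi_i(\mathcal S)\big).$$

Here $\mathcal S$ ranges over the $(t+1)$-sets meeting exactly the groups of the component, and $\pi(\mathcal S)=\prod_n(1-|\mathcal S\cap\mathcal G_n|/K_n)$, with the product over nonempty groups. The number $\pi_i(\mathcal S)$ is the same product after user $i$ is deleted from the system.

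We also have $\beta\le(1+1/t)\alpha$. Indeed, let all senders use one leader set, with a sender replacing itself in that set when necessary. Then every packet is indexed by a set containing an original leader.

Some entries below need the law of $U$. Generate the order by independent uniform times in $[0,1]$. A given member of a group of size two has become its leader by time $1-z$ with probability $(1-z^2)/2$.

*Case $t=2$.* Table II uses the largest value of $D$ in each component, except for type $(1,2,2)$. There, $D=4$ if $U$ is the user in the group of size one, and $D=5$ otherwise. The first event has probability

$$\int_0^1\Big(\frac{1+z^2}2\Big)^2dz=\frac7{15}.$$

**Table II.** Components for $t=2$.

| Type | $\alpha$ | $\beta$ | $\lambda\ge$ | $24\lambda-22\beta\ge$ |
|---|---|---|---|---|
| (3), (1,2), (1,1,1) | 1 | 3/2 | 3/2 | 3 |
| (2,2) | 4 | 6 | 16/3 | −4 |
| (2,3) | 8 | 11 | 10 | −2 |
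| (3,3) | 14 | 18 | 84/5 | 7 |
| (1,1,2) | 2 | 3 | 8/3 | −2 |
| (1,2,2) | 4 | 11/2 | 232/45 | 1 |
| (2,2,2) | 7 | 9 | 35/4 | 12 |
| (2,2,3) | 10 | 25/2 | 12 | 13 |
| (2,3,3) | 14 | 17 | 49/3 | 18 |
| (3,3,3) | 19 | 45/2 | 133/6 | 37 |

We need the last column to have a nonnegative sum over all components.

Let $Q=3$. If $N\ge3$, every pair of groups lies in a triple of groups. Each triple contributes at least $12$, and each of its three pairs at least $-4$, so the sum is nonnegative. If $N\le2$, the only possible negative term has type $(2,3)$, and the component of type $(3)$ outweighs it.

Let $Q=2$, with $a$ groups of size one and $b\ge1$ of size two. The sum is at least

$$3\binom a3+3ab-2b\binom a2+a\binom b2-4\binom b2+12\binom b3,$$

which equals

$$\frac a2(a-b-1)(a-b-2)+2ab+2b(b-1)(b-3).$$

The first term is nonnegative for integers $a$ and $b$. The last term is negative only for $b=2$, where it equals $-4$. So the sum is nonnegative unless $(a,b)=(0,2)$, which is the excluded case $(N,K)=(2,4)$.

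*Case $t=3$.* Here each component satisfies $\beta\le\frac{12}{11}\lambda$ by itself. If its groups contain at most five users, then $D\le5$ and $\beta/\lambda\le\frac43\cdot\frac45<\frac{12}{11}$.

The other types are listed in Table III. We use the largest value of $D$, with three refinements.

- For types $(1,1,2,2)$ and $(2,2,2)$, exactly two users of $\mathcal S$ have their whole group inside $\mathcal S$. If $U$ is one of them then $D=5$, and otherwise $D=6$. The first event has probability $\int_0^12z\big(\frac{1+z^2}2\big)^2dz=\frac7{12}$.
- For type $(2,2,3)$, the $11$ terms with two users from the group of size three have $D\le6$. The other $12$ have $D\le7$.
- For type $(2,3,3)$, the $9$ terms containing the group of size two have $D\le8$. The other $32$ have $D\le7$.

**Table III.** Components for $t=3$ with at least six users.

| Type | $\alpha$ | $\beta$ | $\lambda\ge$ | $\beta/\lambda\le$ |
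|---|---|---|---|---|
| (3,3) | 14 | 18 | 84/5 | 1.072 |
| (2,2,2) | 12 | 16 | 59/4 | 1.085 |
| (2,2,3) | 23 | 89/3 | 136/5 | 1.0907 |
| (2,3,3) | 41 | 154/3 | 1000/21 | 1.078 |
| (3,3,3) | 69 | 84 | 552/7 | 1.066 |
| (1,1,2,2) | 4 | 16/3 | 59/12 | 1.085 |
| (1,2,2,2) | 8 | 31/3 | 48/5 | 1.077 |
| (2,2,2,2) | 15 | 56/3 | 18 | 1.038 |
| (2,2,2,3) | 22 | 27 | 77/3 | 1.052 |
| (2,2,3,3) | 32 | 116/3 | 256/7 | 1.058 |
| (2,3,3,3) | 46 | 164/3 | 368/7 | 1.040 |
| (3,3,3,3) | 65 | 76 | 520/7 | 1.024 |

Every ratio is below $12/11=1.0909\ldots$, which proves Lemma 3. ∎
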